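\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}

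\begin{document}

\title[Viscous free surface flow with corners]{Well-posedness of the free boundary Navier--Stokes problem in planar domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R35, 35Q30, 76D03, 35B65}
\keywords{Navier--Stokes equations, free boundary, convex domain, rigidity of corners, Lagrangian coordinates, Dini mean oscillation}

\begin{abstract}
We prove that the two-dimensional free boundary problem for the incompressible Navier--Stokes equations without surface tension is locally well-posed for every bounded convex initial domain. No smoothness of the boundary is assumed. The result also covers curvilinear polygons with angles smaller than $\pi$. Every corner travels with the fluid and keeps its angle. A re-entrant corner of any angle makes the problem ill-posed in the same class of solutions, so for polygons convexity is necessary and sufficient. The proof uses Lagrangian coordinates and a maximal regularity estimate in an algebra of functions of Dini mean oscillation.
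\end{abstract}

\maketitle

\section{Introduction}

The motion of an isolated mass of viscous fluid is one of the classical free boundary problems of fluid mechanics. Without surface tension, its local solvability was proved by Solonnikov \cite{Sol77}, and the corresponding result for a fluid layer is due to Beale \cite{Bea81}. Solonnikov \cite{Sol88} also obtained global solutions for small data, and Shibata and Shimizu \cite{SS07} developed the $L^p$-$L^q$-theory. Scaling invariant spaces were reached by Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT} for a flat initial surface, and by Ogawa and Shimizu \cite{OS24} for surfaces that are small in a critical Besov space. In all these works the initial surface is at least of class $C^1$.

For inviscid fluids, much is known beyond this threshold. Wu \cite{Wu19} showed that the water wave problem is well-posed in a class containing angled crests, and Agrawal \cite{Agr20} proved that these crests are rigid. C\'ordoba, Enciso and Grubic \cite{CEG} constructed crests whose angle varies in time. Agrawal, Patel and Wu \cite{APW23} treated acute corners in the one-phase Muskat problem. For viscous fluids, corners have been studied where a capillary surface meets a solid wall, see Guo and Tice \cite{GT18} and Gnann, Kn\"upfer, Lam, Masmoudi and Sauer \cite{GKLMS}. To our knowledge, it has remained open whether the Navier--Stokes problem can be solved when the free surface itself has corners, even if the fluid initially fills a square.

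This paper answers the question in two dimensions. We prove local well-posedness for \emph{every bounded convex domain}, and more generally for domains that are locally convex up to a $C^{1,\alpha}$ change of variables. The corners may have any angle in $(0,\pi)$, and they may be dense in the boundary. The initial velocity is an arbitrary solenoidal field in $H^s$, $s>1$. At each corner the derivative of the flow map is a rotation, so the angle does not change. Small solutions with vanishing momenta are global. Conversely, a re-entrant corner rules out any bound for the Lipschitz norm of the velocity, even for small polynomial data.

We work in Lagrangian coordinates and in fractional Sobolev spaces in time, as in \cite{Bea81}. The deformation gradient then solves an ordinary differential equation and gains no regularity. It must therefore lie in a multiplication algebra into which the linearized problem maps the velocity gradient. The usual choices are $W^{1,q}$ and critical Besov spaces, both for free boundary problems \cite{Sol88,DHMT} and for parabolic-hyperbolic systems, see e.g.\ \cite{Bra24}. Algebras of continuous functions are too restrictive here. The stress turns out to vanish at every corner, so if the corners are dense, a continuous stress would vanish on the whole boundary. We use instead an algebra $\cD$ defined by a pointwise Dini condition on the mean oscillation, and we place the stress in an ideal $\cD_0\subset\cD$ which depends on the geometry.

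The main step is an estimate for the stationary Stokes system in these spaces. For the Dirichlet problem in convex planar domains and forces in $L^q$, $q>2$, the boundedness of the velocity gradient is due to Kozlov and Maz'ya \cite{KM01}. The analogue for other boundary conditions is recorded as unknown in \cite[Section~2.3]{MS10}, and Corollary~\ref{cor:traction} provides it for the planar traction problem. Other estimates for Neumann-type conditions in convex domains were obtained by Tolksdorf \cite{Tol20} and by Miao and Peng \cite{MP26}. Data of Dini mean oscillation were treated by Choi and Dong \cite{CD19} in $C^{1,\mathrm{Dini}}$ domains.

Our estimate requires more than boundedness: solutions must decay at a rate proportional to the deviation of the boundary from a line. For almost flat boundaries, such a factor appears in the asymptotic formulas of Kozlov and Maz'ya \cite{KM05}. We obtain it for all convex domains by combining two integral identities of Mayboroda and Maz'ya \cite{MM08} into a monotonicity formula.

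We use the following notation. The $L^p(\Omega)$-norm is $\|\cdot\|_p$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\Omega)$. We write $a\lesssim b$ for $a\le Cb$. For a $2\times2$ matrix $Z$, its symmetric part, trace-free part and cofactor matrix are $\sym Z$, $\dev Z$ and $\cof Z$. Note that $\cof$ is linear. We set $(\nabla v)_{ij}=\partial_jv_i$ and $\bD v=\sym\nabla v$, and the divergence of a matrix is taken row by row. Finally, $J$ is the rotation by $\pi/2$, so $J_{21}=-J_{12}=1$.

Section~\ref{sec:main} states the problem and the main results. In Section~\ref{sec:lagr} we pass to Lagrangian coordinates and introduce the function spaces. Section~\ref{sec:lin} contains the linear theory. The main results are proved in Section~\ref{sec:proof}, and Section~\ref{sec:rem} collects some remaining questions.

\section{The free boundary problem and main results}\label{sec:main}

Throughout, $\Omega\subset\R^2$ is a bounded, simply connected Lipschitz domain. We normalize density and viscosity to one and write $\bT(u,P)=2\bD u-PI$ for the stress tensor. The fluid domain $\Omega(t)$, the velocity $u$ and the pressure $P$ satisfy
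\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
\partial_tu+(u\cdot\nabla)u&=\dv\bT(u,P),\quad \dv u=0&&\text{in }\Omega(t),\\
\bT(u,P)n&=0&&\text{on }\partial\Omega(t),\\
\Omega(0)=\Omega,\quad u(0)&=u_0,
\end{aligned}\right.
\end{equation}
and $\partial\Omega(t)$ moves with the fluid. Uniform gravity can be removed by passing to a freely falling frame.

\begin{defn}\label{def:sol}
A \emph{Lipschitz solution} of \eqref{eq:NS} on $(0,T)$ consists of bi-Lipschitz maps $X(t)\colon\Omega\to\Omega(t)$ with $X(0)=\mathrm{id}$ and of a pair $(u,P)$ such that
\[
v\coloneqq u\circ X=\partial_tX\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,\infty}(\Omega)),\qquad P\circ X\in L^2((0,T)\times\Omega),
\]
$v(0)=u_0$, and for almost every $t$ we have $\dv u=0$ and
\[
\int_{\Omega(t)}(\partial_tv\circ X^{-1})\cdot\varphi+\bT(u,P):\nabla\varphi=0\qquad\text{for all }\varphi\in H^1(\Omega(t))^2.
\]
\end{defn}

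Here $\partial_tv\circ X^{-1}$ is the material derivative of $u$. The last identity contains both the momentum equation and the boundary condition.

\begin{defn}\label{def:adm}
The domain $\Omega$ is \emph{admissible} if there is $\alpha\in(0,1)$ such that every boundary point has a neighborhood $U$ and a $C^{1,\alpha}$-diffeomorphism $\Phi\colon U\to\Phi(U)\subset\R^2$ with $\Phi(\Omega\cap U)=K\cap\Phi(U)$ for some bounded open convex set $K$.
\end{defn}

Convex domains and $C^{1,\alpha}$ domains are admissible. So are curvilinear polygons whose sides are of class $C^{1,\alpha}$ and meet at interior angles in $(0,\pi)$. An admissible domain has a tangent cone of opening in $(0,\pi]$ at each boundary point. We call the point a \emph{corner} if the opening is smaller than $\pi$.

Let $V=\{v\in H^1(\Omega)^2:\dv v=0\}$, and let $\cH$ be the closure of $V$ in $L^2(\Omega)^2$.

\begin{thm}\label{thm:main}
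Let $\Omega$ be admissible, $s>1$ and $R>0$. Then there are $T,C>0$ such that the following holds for all $u_0\in V\cap H^s(\Omega)^2$ with $\|u_0\|_{H^s}\le R$.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:NS} has a unique Lipschitz solution on $(0,T)$, and
\[
\int_0^T\|\nabla u\|_{L^\infty(\Omega(t))}^2+\|P\|_{L^\infty(\Omega(t))}^2\,dt\le C\|u_0\|_{H^s}^2.
\]
The map $u_0\mapsto u\circ X$ is Lipschitz continuous with values in $H^1(0,T;L^2)\cap L^2(0,T;W^{1,\infty})$.
\item[(b)] For every $t\in[0,T]$, the map $X(t)$ is differentiable at every point of $\overline\Omega$, with Jacobian one. Its derivative at a corner is a rotation. In particular, for each $y\in\partial\Omega$, the tangent cone of $\Omega(t)$ at $X(t,y)$ has the same opening as the tangent cone of $\Omega$ at $y$.
\end{enumerate}
\end{thm}

For small data, the corners persist for all time.

\begin{thm}\label{thm:global}
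Let $\Omega$ be admissible and $s>1$. If $u_0\in V$ is sufficiently small in $H^s$ and satisfies $\int_\Omega u_0\,dy=0$ and $\int_\Omega u_0\cdot Jy\,dy=0$, then the solution exists and is unique for all $t>0$. It satisfies Theorem~\ref{thm:main}(b) for all $t$, and $X(t)$ converges exponentially in $W^{1,\infty}(\Omega)$ as $t\to\infty$.
\end{thm}

The restriction on the angles is sharp.

\begin{thm}\label{thm:ill}
Suppose that near one boundary point, $\Omega$ coincides with a sector of opening $\beta\in(\pi,2\pi)$. Then there is a proper closed subspace $\cH_*\subset\cH$ with the following property. Let $u_0\in V\setminus\cH_*$ and $T,R>0$. For all sufficiently small $\delta>0$, there is no Lipschitz solution on $(0,T)$ with initial velocity $\delta u_0$ and $\|\nabla(u\circ X)\|_{L^2(0,T;L^\infty)}\le R$.
\end{thm}

Solenoidal polynomials are dense in $V=J\nabla H^2(\Omega)$, so $u_0$ can be taken to be a polynomial. Thus the assertion of Theorem~\ref{thm:main}(a) holds for a simple polygon if and only if the polygon is convex.

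\section{Transformation to Lagrangian coordinates}\label{sec:lagr}

Let $F\in L^\infty(\Omega)^{2\times2}$ be a gradient and $A=\cof F$. Since $\dv A=0$, the operator
\[
\dv_Fv\coloneqq\dv(A^\top v)
\]
equals $A:\nabla v$ on Sobolev functions. It is linear in $F$. Given a force $f$, we consider the following system for a vector field $v\in H^1$ and a \emph{symmetric} matrix field $S\in L^2$:
\begin{equation}\label{eq:stat}
\left\{\begin{aligned}
(f,\varphi)+(SA,\nabla\varphi)&=0\qquad\text{for all }\varphi\in H^1(\Omega)^2,\\
\dev S&=2\sym(\nabla vA^\top).
\end{aligned}\right.
\end{equation}
The trace of the second equation is $\dv_Fv=0$.

For a Lipschitz solution put $F=\nabla X$ and $S=\bT(u,P)\circ X$. Then $\partial_t\det F=\dv_Fv=0$, so $\det F=1$ and $F^{-1}=A^\top$. A change of variables shows that
\begin{equation}\label{eq:lagr}
(v(t),S(t))\text{ solves \eqref{eq:stat} with }f=\partial_tv(t)\text{ for a.e.\ }t,\qquad v(0)=u_0,
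\end{equation}
where
\begin{equation}\label{eq:F}
F(t)=I+\int_0^t\nabla v\,dt'.
\end{equation}
Conversely, a solution of \eqref{eq:lagr}, \eqref{eq:F} with the regularity of Definition~\ref{def:sol} gives a Lipschitz solution as long as $\|F-I\|_\infty$ is small. Indeed, the inner and the Euclidean distance of $\Omega$ are comparable, so $X(t)-\mathrm{id}$ then has Lipschitz constant at most $1/2$.

We next define the spaces for $\nabla v$ and $S$. For an open convex set $K$ with $0\in\partial K$, we call
\begin{equation}\label{eq:kappa}
\kappa(r)\coloneqq\pi-\bigl|\{\theta\in[0,2\pi):(r\cos\theta,r\sin\theta)\in K\}\bigr|
\end{equation}
the \emph{deficit} of $K$. It is a nondecreasing function with values in $[0,\pi]$, and $\pi-\kappa(0+)$ is the opening of the tangent cone at $0$.

Let $\Omega$ be admissible. We cover $\partial\Omega$ by finitely many charts and compose them with affine maps. This gives for every $y\in\partial\Omega$ a chart $\Phi_y$, defined on a disc of fixed radius around $y$, and a convex set $K^y$ such that
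\begin{equation}\label{eq:chart}
\Phi_y(y)=0,\qquad|\nabla\Phi_y(z)-I|\le C|z-y|^\alpha.
\end{equation}
The diameters of the sets $K^y$ are bounded above and their inradii are bounded below, uniformly in $y$. Let $\kappa_y$ be the deficit of $K^y$.

For $y\in\overline\Omega$ and $r\le1$, let $\|g\|_{y,r}$ be the quadratic mean of $g$ over $\Omega\cap B_r(y)$, and put $\osc_{y,r}g=\inf_c\|g-c\|_{y,r}$. The Banach spaces $\cD$ and $\cD_0$ are defined by the norms
\begin{align*}
\|g\|_\cD&=\|g\|_\infty+\sup_{y\in\overline\Omega}\int_0^1\osc_{y,r}g\,\frac{dr}r,\\
\|g\|_{\cD_0}&=\|g\|_\cD+\sup_{y\in\partial\Omega}\int_0^1\kappa_y(r)\|g\|_{y,r}\,\frac{dr}r.
\end{align*}
Since $\osc(gh)\le\|g\|_\infty\osc h+\|h\|_\infty\osc g$, we have
\begin{equation}\label{eq:alg}
\|gh\|_\cD\le\|g\|_\cD\|h\|_\cD,\qquad\|gh\|_{\cD_0}\le\|g\|_\cD\|h\|_{\cD_0}.
\end{equation}
Morrey's inequality gives $W_0^{1,q}(\Omega)\hookrightarrow\cD_0$ for $q>2$.

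The means of $g\in\cD$ over $\Omega\cap B_r(y)$ converge as $r\to0$ at \emph{every} $y\in\overline\Omega$. The limit $g(y)$ satisfies $\|g-g(y)\|_{y,r}\to0$, and $g\mapsto g(y)$ is multiplicative. If $g\in\cD_0$ and $y$ is a corner, then $\kappa_y(0+)>0$ forces $g(y)=0$.

For a Banach space $Y$ and $0<\tau<1$, let $H^\tau(0,1;Y)$ be the Slobodeckij space with squared seminorm $\iint\|g(t)-g(t')\|_Y^2|t-t'|^{-1-2\tau}\,dt\,dt'$. We write $g\in H^{1+\tau}$ if $g,\partial_tg\in H^\tau$. Functions with values in $L^\infty$, $\cD$ or $\cD_0$ are only required to be measurable with values in $L^2(\Omega)$. This suffices because these norms are lower semicontinuous on $L^2(\Omega)$.

We may assume $s<3/2$, and we fix
\[
\eps=\frac{s-1}2\in\Bigl(0,\frac14\Bigr),\qquad\sigma=\frac12+\eps,\qquad q=\frac2{1-2\eps}>2.
\]
The solution spaces are
\[
\bV=H^{1+\eps}(0,1;L^2)\cap H^\sigma(0,1;H^1),\qquad\bE=\{v\in\bV:\nabla v\in L^2(0,1;\cD)\}.
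\]
Since $(1-2\eps)(1+\eps)+2\eps\sigma=1$, the Fourier transform in time and interpolation in space give
\begin{equation}\label{eq:emb}
\bV\hookrightarrow H^1(0,1;H^{2\eps})\hookrightarrow H^1(0,1;L^q).
\end{equation}

In Lagrangian coordinates, the existence part of Theorem~\ref{thm:main} takes the following form.

\begin{thm}\label{thm:lagr}
Let $\Omega$ be admissible and $R,\eta>0$. There is $T\in(0,1]$ such that for all $u_0\in V$ with $\|u_0\|_{H^s}\le R$, there is $(v,S)\in\bE\times L^2(0,1;\cD_0)$ which solves \eqref{eq:lagr}, \eqref{eq:F} on $(0,T)$ and satisfies $\|F(t)-I\|_\cD\le\eta$ there. The map $u_0\mapsto(v,S)$ is Lipschitz continuous and sends $0$ to $0$.
\end{thm}

We close this section with two tools for the divergence, valid in every bounded Lipschitz domain. The first is Bogovski\u\i's operator $\cB$. It maps functions in $L^p(\Omega)$ with mean zero boundedly into $W_0^{1,p}(\Omega)^2$ for $1<p<\infty$, and $\dv\cB g=g$, see \cite[Theorem~III.3.1]{Gal11}. We apply it to vector fields componentwise.

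The second tool removes the constraint $\dv_Fv=0$. By \cite{Ryc99}, there is a single extension operator from $\Omega$ to $\R^2$ which is bounded on $W^{-1,p}$ and on $L^p$ for all $1<p<\infty$. We extend, cut off, take the gradient of the Newtonian potential and restrict to $\Omega$. The resulting operator $\cR$ is bounded from $W^{-1,p}$ to $L^p$ and from $L^p$ to $W^{1,p}$, and $\dv\cR g=g$. Set
\[
N_F=\mathrm{id}+\cR\dv_{F-I},\qquad a_F(v,\varphi)=2\bigl(\sym(\nabla vA^\top),\sym(\nabla\varphi A^\top)\bigr).
\]

\begin{lem}\label{lem:M}
Let $2\le p<\infty$, and let $F$ be a gradient with $\|F-I\|_\infty$ sufficiently small, depending on $p$.
\begin{enumerate}
\item[(a)] The inverse $M_F=N_F^{-1}$ exists on $L^2$, $H^1$, $L^{p'}$ and $W^{1,p'}$. Moreover, $M_FV=\{v\in H^1:\dv_Fv=0\}$ and $\dv_FM_F\cR g=g$.
\item[(b)] We have $\|v\|_{H^1}^2\lesssim a_F(v,v)+\|v\|_2^2$.
\item[(c)] Let $f\in L^2$ and $v\in M_FV$. There is $S$ such that $(v,S)$ solves \eqref{eq:stat} if and only if $(f,\varphi)+a_F(v,\varphi)=0$ for all $\varphi\in M_FV$. In this case $S$ is unique, and $\|S\|_\rho\lesssim\|f\|_2+\|\nabla v\|_\rho$ for $\rho\in\{2,p\}$.
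\end{enumerate}
\end{lem}

\begin{proof}
On each of the four spaces, $N_F-\mathrm{id}$ has norm $O(\|F-I\|_\infty)$. Together with $\dv N_Fv=\dv_Fv$, this gives (a). Part (b) is a perturbation of Korn's inequality. For (c), write $S=2\sym(\nabla vA^\top)-\Pi I$. The first equation in \eqref{eq:stat} becomes $(\Pi,\dv_F\varphi)=(f,\varphi)+a_F(v,\varphi)$. Since $\varphi-M_F\cR\dv_F\varphi\in M_FV$, it is equivalent to the stated condition together with
\[
(\Pi,g)=(f,M_F\cR g)+a_F(v,M_F\cR g)\qquad\text{for all }g\in L^2.
\]
The estimate follows from this formula and $W^{1,p'}\hookrightarrow L^2$.
\end{proof}

\section{Linear theory}\label{sec:lin}

The aim of this section is to estimate solutions of \eqref{eq:stat} in $\cD\times\cD_0$. A stress function will reduce the task to the Dirichlet problem for
\begin{equation}\label{eq:St}
-\Delta\xi+\nabla\omega=\dv H,\qquad\dv\xi=\gamma,
\end{equation}
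which we study first.

Let $K\subset\{x_2>0\}$ be bounded, open and convex with $0\in\partial K$, and let $\kappa$ be its deficit. We put $K_r=K\cap B_r$ and write $\|\cdot\|_{(r)}$ and $\osc_{(r)}$ for the quadratic mean and the quadratic mean oscillation over $K_r$. Constants depend only on bounds for the diameter and the inradius of $K$. A \emph{solution in $K_r$} is a weak solution $(\xi,\omega)\in H^1(K_r)^2\times L^2(K_r)$ of \eqref{eq:St} with $\xi=0$ on $\partial K\cap B_r$. It is \emph{homogeneous} if $H=0$ and $\gamma=0$.

The set $K$ contains a sector of fixed size with vertex $0$. Hence there is $r_*>0$ such that for $r\le r_*$, the convex sets $K_r$ and $K_{2r}$ contain discs of radius $cr$, and $|K_{2r}\setminus K_r|\ge cr^2$. Bogovski\u\i's operators of these sets are therefore uniformly bounded \cite[Lemma~III.3.1]{Gal11}. We will use the following four facts for $r\le r_*$.
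\begin{enumerate}
\item[(F1)] Every solution in $K_r$ satisfies $\osc_{(r)}\omega\lesssim\osc_{(r)}\nabla\xi+\osc_{(r)}H$.
\item[(F2)] For all $H,\gamma\in L^2(K_r)$ there is a solution in $K_r$ with $\|\nabla\xi\|_{(r)}\lesssim\|H\|_{(r)}+\|\gamma\|_{(r)}$. The same holds in discs and half-discs.
\item[(F3)] If $\kappa(4r)\le1/100$, then $K_r=\{x_2>h(x_1)\}\cap B_r$, where $h\ge0$, $h(0)=0$ and $|h'|\le4\kappa(4r)$ on $[-r,r]$.
\item[(F4)] Let $\Psi$ be bi-Lipschitz with $|\nabla\Psi-I|\le1/2$. If $(\xi,\omega)$ solves \eqref{eq:St}, then $(\xi,\omega)\circ\Psi$ solves \eqref{eq:St} with data $H\circ\Psi+H'$ and $\gamma\circ\Psi+\gamma'$, where $|H'|+|\gamma'|\lesssim|\nabla\Psi-I|\,(|\nabla\xi|+|\omega|+|H|)\circ\Psi$.
\end{enumerate}
For (F1), test the equation with Bogovski\u\i's operator applied to $\omega$ minus its mean. For (F2), extend $H$ by zero, extend $\gamma$ by a constant so that its mean over $K_{2r}$ vanishes, and solve the Dirichlet problem in $K_{2r}$. Fact (F4) follows by changing variables in the weak formulation.

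To see (F3), put $\kappa=\kappa(4r)$. Every closed arc of angle $\kappa$ on the upper half of $\partial B_{4r}$ meets $\overline K$. By convexity, $\overline K$ contains the sector $\{\kappa\le\theta\le\pi-\kappa,\ |x|\le3r\}$. The lower boundary of $K$ over $[-2r,2r]$ is thus the graph of a convex function $h$ with $0\le h(x_1)\le2\kappa|x_1|$, and this implies (F3).

The following decay estimate is the basis of all further arguments.

\begin{lem}\label{lem:decay}
There are $c,C>0$ such that every homogeneous solution in $K_R$, $R\le r_*$, satisfies
\[
\|\nabla\xi\|_{(r)}\le C\exp\Bigl(-c\int_r^R\kappa(\rho)\,\frac{d\rho}\rho\Bigr)\|\nabla\xi\|_{(R)},\qquad0<r\le R.
\]
\end{lem}

\begin{proof}
\emph{Step 1: The stream function.} Extended by zero, $\xi$ is a solenoidal field in $H^1(B_R)$. So $\xi=J\nabla\psi$, where $\psi\in H^2(B_R)$ is biharmonic in $K_R$ and vanishes for $x_2<0$. Let $z$ be the center of a largest disc in $K$. For $x\notin\overline K$, the ray $x+\R_+(x-z)$ avoids $\overline K$. If $|x|<c_0R$ with $c_0$ small, it reaches $\{x_2<0\}$ inside $B_R$. Hence $\psi=0$ on $B_{c_0R}\setminus K$.

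After rescaling, it suffices to prove the following claim with absolute constants. If $\psi\in H^2(B_2)$ is biharmonic in $K_2$ and vanishes outside $K$, then
\begin{equation}\label{eq:claim}
\frac1{r^2}\int_{B_r}|\nabla^2\psi|^2\le C\exp\Bigl(-c\int_r^1\kappa(\rho)\,\frac{d\rho}\rho\Bigr)\int_{B_1}|\nabla^2\psi|^2,\qquad0<r\le1.
\end{equation}

\emph{Step 2: A monotonicity formula.} Assume first that $K$ is smooth, so that $\psi$ is smooth on $\overline K\cap B_1$. In polar coordinates, write $\psi=e^{2\tau}w(\tau,\theta)$ with $\tau=\log|x|<0$, and let $\mathcal O$ be the image of $K_1$. With derivatives taken in $(\tau,\theta)$, the equation reads $\Delta(\Delta+4\partial_\tau+4)w=0$. On the lateral boundary of $\mathcal O$ we have $w=0$ and $\nabla w=0$, and by convexity the outer normal $\nu$ satisfies $\nu_\tau\ge0$. If $\varphi$ vanishes on $\partial\mathcal O$ and has compact support in $\tau<0$, then
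\begin{equation}\label{eq:weak}
\int_{\mathcal O}\nabla^2w:\nabla^2\varphi-4\nabla\partial_\tau w\cdot\nabla\varphi-4\nabla w\cdot\nabla\varphi=\int_{\partial\mathcal O}(\nabla^2w\,\nu)\cdot\nabla\varphi.
\end{equation}
For $i+j\le2$, put
\[
n_{ij}(\tau)=\int_0^\pi(\partial_\tau^i\partial_\theta^jw)^2\,d\theta,\qquad Q=n_{02}-4n_{01}.
\]
Following \cite{MM08}, we take $\varphi=gw$ and $\varphi=g\,\partial_\tau w$ in \eqref{eq:weak}, where $0\le g\in C_c^\infty(-\infty,0)$. The first choice produces no boundary term. For the second, note that $\nabla^2w$ is a multiple of $\nu\otimes\nu$ on $\partial\mathcal O$. The right-hand side of \eqref{eq:weak} is therefore $\int_{\partial\mathcal O}g|\nabla^2w|^2\nu_\tau\ge0$. Half of it cancels when the term $\frac12g\,\partial_\tau|\nabla^2w|^2$ on the left is integrated by parts. In the sense of distributions, we obtain
\begin{align*}
\bigl(2n_{01}+n_{01}'+6n_{10}+2n_{10}'-2n_{00}'-2n_{00}''-\tfrac12n_{00}'''\bigr)'&=n_{20}+2n_{11}-4n_{10}+Q,\\
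\bigl(\tfrac12Q+2n_{10}+2n_{10}'+\tfrac12n_{10}''-\tfrac32n_{20}-n_{11}\bigr)'&\ge4n_{20}+4n_{11}.
\end{align*}

Each component of a cross-section of $\mathcal O$ is an interval of length at most $\pi-\kappa$, where $\kappa=\kappa(e^\tau)$. At its ends, $w$, $\partial_\tau w$ and $\partial_\theta w$ vanish, and $\partial_\theta w$ has mean zero on it. The inequalities of Poincar\'e and Wirtinger give
\[
n_{00}\le n_{01},\qquad n_{10}\le n_{11},\qquad4n_{01}\le(1-\kappa/\pi)^2n_{02}.
\]
Let $M$ be the sum of the two brackets on the left above. Set $N=n_{20}+n_{11}+Q$ and $E=n_{20}+n_{11}+n_{02}=N+4n_{01}$. Then
\begin{equation}\label{eq:mono}
M'\ge N\ge\frac{\kappa(e^\tau)}\pi E,\qquad Q\ge0,\qquad|n_{00}'|+|n_{01}'|\lesssim\sqrt{E\,n_{11}}\le\sqrt{EN}.
\end{equation}

\emph{Step 3: Integration.} Let $m$ be the convolution of $M$ with a nonnegative mollifier supported in $[-1,1]$. It is nondecreasing on $(-\infty,-1)$. Let $\bar E(\tau)$ and $\bar N(\tau)$ be the integrals of $E$ and $N$ over $(\tau-1,\tau+1)$.

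Taylor's formula for $\psi$ at $0$ shows that $E$ is bounded and that $n_{10},n_{20},n_{11}\to0$ as $\tau\to-\infty$. Hence $m$ differs by $o(1)$ from the mollification of $2n_{01}+Q/2\ge0$. By monotonicity, $m\ge0$. Moreover,
\begin{equation}\label{eq:three}
m(\tau)\lesssim\bar E(\tau),\qquad\bar N(\tau)\le m(\tau+2)-m(\tau-2),\qquad\bar E(\tau)\lesssim m(\tau)+\bar N(\tau).
\end{equation}
The first inequality follows by moving the derivatives in $M$ to the mollifier, and the second by integrating $M'\ge N$. For the third, we use the last bound in \eqref{eq:mono}. It shows that both $m(\tau)$ and $\int_{\tau-1}^{\tau+1}n_{01}$ equal $2n_{01}(\tau)+O(\bar N+\sqrt{\bar E\bar N})$. So $\bar E\le4m+C(\bar N+\sqrt{\bar E\bar N})$, and Young's inequality applies.

For $\tau\le-4$, \eqref{eq:mono} and \eqref{eq:three} give
\[
m(\tau+2)-m(\tau-2)\ge c\,\kappa(e^{\tau-1})\,m(\tau-2),\qquad\bar E(\tau)\lesssim m(\tau+2).
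\]
We iterate the first inequality and use that $\kappa$ is monotone and bounded. This yields
\[
\bar E(\tau)\lesssim\exp\Bigl(-c\int_\tau^0\kappa(e^{\tau'})\,d\tau'\Bigr)\bar E(-2).
\]
Now $\int_0^\pi|\nabla_x^2\psi|^2\,d\theta\lesssim E$. Also $\bar E(-2)\lesssim\int_{B_1}|\nabla^2\psi|^2$ by Poincar\'e's inequality, because $\psi$ vanishes on a half-disc. Summation over annuli gives \eqref{eq:claim}.

\emph{Step 4: General $K$.} Exhaust $K$ by an increasing sequence of smooth convex domains $K^{(j)}$. Let $\chi\in C_c^\infty(B_2)$ equal one on $B_{3/2}$. Then $\chi\psi\in H_0^2(K)$. Let $\psi_j$ be its projection onto $H_0^2(K^{(j)})$ for the scalar product $\int\nabla^2\cdot:\nabla^2\cdot$. The functions $\psi_j$ are biharmonic in $K^{(j)}\cap B_{3/2}$ and converge to $\chi\psi$ in $H^2(\R^2)$.

Apply Steps 2 and 3 to $\psi_j$ at points $x_j\in\partial K^{(j)}$ with $x_j\to0$. Since $K^{(j)}\subset K$ and $|\partial K|=0$, the corresponding deficits satisfy $\liminf_j\kappa_j(\rho)\ge\kappa(\rho)$ for almost every $\rho$. Fatou's lemma gives \eqref{eq:claim}.
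\end{proof}

We now admit inhomogeneous data. The proof combines Campanato's comparison method with a telescoping sum as in \cite{Wan06}. Fix $R\le r_*$, put $r_k=2^{-k}R$, and abbreviate
\[
\langle g\rangle_k=\|g\|_{(r_k)},\qquad\osc_k=\osc_{(r_k)},\qquad\kappa_k=\kappa(4r_k).
\]

\begin{prop}\label{prop:point}
For every solution in $K_R$ and every $n\ge0$,
\[
\sum_{k=0}^n\bigl(\osc_k(\nabla\xi,\omega)+\kappa_k\langle\nabla\xi\rangle_k\bigr)\le C\langle\nabla\xi\rangle_0+C\sum_{k=0}^nd_k,
\]
where $d_k=\osc_k(H,\gamma)+\kappa_k\langle\gamma\rangle_k$, and $C$ is independent of $n$ and $R$.
\end{prop}

\begin{proof}
By (F1), we may omit $\omega$ on the left.

\emph{Step 1: Homogeneous solutions.} We show that a homogeneous solution $\zeta$ in $K_{r_j}$ satisfies
\begin{equation}\label{eq:hom}
\sum_{k\ge j}\bigl(\osc_k\nabla\zeta+\kappa_k\langle\nabla\zeta\rangle_k\bigr)\lesssim\langle\nabla\zeta\rangle_j.
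\end{equation}
Lemma~\ref{lem:decay} gives $\langle\nabla\zeta\rangle_k\lesssim\exp(-c\sum_{i=j}^k\kappa_i)\langle\nabla\zeta\rangle_j$. Since $\sum_k\kappa_k\exp(-c\sum_{i=j}^k\kappa_i)\le1/c$, the second terms in \eqref{eq:hom} obey the bound.

For the first terms, put $x_k=\inf_{\mu\in\R}\langle\nabla\zeta-\mu\,e_1\otimes e_2\rangle_k\ge\osc_k\nabla\zeta$. We claim that
\begin{equation}\label{eq:excess}
x_{k+l}\le C2^{-l}x_k+C2^l\kappa_k\langle\nabla\zeta\rangle_k,\qquad k\ge j,\quad l\ge2.
\end{equation}
This is trivial if $\kappa_k>1/100$. Otherwise let $r=r_k$ and $\Psi(z)=(z_1,z_2+h(z_1))$, with $h$ from (F3). Then $\nabla\Psi=I+O(\kappa_k)$. The upper half-discs satisfy $\Psi(B_{r/2}^+)\subset K_r$ and $K_\rho\subset\Psi(B_\rho^+)$ for $\rho\le r/2$. We normalize the pressure to have mean zero on $K_r$. By (F1), (F4) and (F2), we can write $\zeta\circ\Psi=\zeta'+\zeta''$ on $B_{r/2}^+$. Here the quadratic mean of $\nabla\zeta'$ is $O(\kappa_k\langle\nabla\zeta\rangle_k)$, and $\zeta''$ is a homogeneous solution which vanishes on the flat side.

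The field $\mu z_2e_1$ is such a solution as well. The classical estimate for the Stokes system at a flat boundary \cite[Chapter~IV]{Gal11}, applied to $\zeta''-\mu z_2e_1$, gives
\[
r\sup_{B_{r/4}^+}|\nabla^2\zeta''|\lesssim x_k+\kappa_k\langle\nabla\zeta\rangle_k.
\]
By the boundary condition and $\dv\zeta''=0$, the matrix $\nabla\zeta''(0)$ is a multiple of $e_1\otimes e_2$. This proves \eqref{eq:excess}. Fixing $l$ with $C2^{-l}\le1/2$ and summing over $k$, we obtain \eqref{eq:hom}.

\emph{Step 2: Particular solutions.} Let $\gamma_k$ and $H_k$ be the means of $\gamma$ and $H$ over $K_{r_k}$, and put $\Gamma_k=\gamma_ke_2\otimes e_2$. Define $\ell_k=\gamma_k(x_2-h(x_1))e_2$ if $\kappa_k\le1/100$, and $\ell_k=0$ otherwise. In both cases $\ell_k$ vanishes on $\partial K\cap B_{r_k}$, and $|\nabla\ell_k-\Gamma_k|\lesssim\kappa_k|\gamma_k|$. Add to $\ell_k$ the solution given by (F2) for the data $H-H_k+\nabla\ell_k-\Gamma_k$ and $\gamma-\dv\ell_k$. The result is a solution $\xi_k$ in $K_{r_k}$ with data $H,\gamma$ and
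\[
\langle\nabla\xi_k-\Gamma_k\rangle_k\lesssim d_k.
\]
In particular, $\osc_k\nabla\xi_k+\kappa_k\langle\nabla\xi_k\rangle_k\lesssim d_k$.

\emph{Step 3: Summation.} Put $\zeta_0=\xi-\xi_0$ and $\zeta_j=\xi_{j-1}-\xi_j$ for $j\ge1$. Then $\zeta_j$ is a homogeneous solution in $K_{r_j}$. Since $|\gamma_0|\lesssim\langle\nabla\xi\rangle_0$ and $|\gamma_{j-1}-\gamma_j|\lesssim d_{j-1}$, we have
\[
\langle\nabla\zeta_0\rangle_0\lesssim\langle\nabla\xi\rangle_0+d_0,\qquad\langle\nabla\zeta_j\rangle_j\lesssim d_{j-1}+d_j.
\]
On $K_{r_k}$ we have $\xi=\xi_k+\sum_{j\le k}\zeta_j$. We sum over $k\le n$, interchange the two sums and apply \eqref{eq:hom} to each $\zeta_j$.
\end{proof}

Proposition~\ref{prop:point} also holds in concentric discs without boundary condition, with $\kappa_k=0$. In that case \eqref{eq:hom} is the interior estimate for the Stokes system, and one takes $\ell_k=\gamma_kx_2e_2$ in Step~2.

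\begin{thm}\label{thm:dir}
Let $\Omega$ be admissible, $H\in\cD$ and $\gamma\in\cD_0$ with $\int_\Omega\gamma=0$. Then the solution $(\xi,\omega)\in H_0^1(\Omega)^2\times L^2(\Omega)$ of \eqref{eq:St} with $\int_\Omega\omega=0$ satisfies
\[
\|\nabla\xi\|_{\cD_0}+\|\omega\|_\cD\lesssim\|H\|_\cD+\|\gamma\|_{\cD_0}.
\]
\end{thm}

\begin{proof}
Normalize the right-hand side to one, so that $\|\nabla\xi\|_2+\|\omega\|_2\lesssim1$. Let $y\in\partial\Omega$. We rotate the coordinates so that $K=K^y\subset\{x_2>0\}$, and we put $(\tilde\xi,\tilde\omega)=(\xi,\omega)\circ\Phi_y^{-1}$ on $K_R$, with $R$ small. Let $\Lambda_n$ be the left-hand side in Proposition~\ref{prop:point} for this pair. Comparing means over consecutive sets, we get
\begin{equation}\label{eq:sup}
\max_{k\le n}\langle(\nabla\tilde\xi,\tilde\omega)\rangle_k\lesssim R^{-1}+\Lambda_n.
\end{equation}
We apply Proposition~\ref{prop:point} with the data given by (F4). The terms $H\circ\Phi_y^{-1}$ and $\gamma\circ\Phi_y^{-1}$ contribute at most a constant to $\sum d_k$, because $\Phi_y^{-1}(K_r)\subset\Omega\cap B_{2r}(y)$ and $\kappa_y$ is monotone. By \eqref{eq:chart} and \eqref{eq:sup}, the terms $H'$ and $\gamma'$ contribute at most $CR^\alpha(R^{-1}+\Lambda_n)$. Thus
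\[
\Lambda_n\le CR^{-1}+CR^\alpha\Lambda_n.
\]
We fix $R$, independently of $y$, such that $CR^\alpha\le1/2$. Then $\Lambda_n\lesssim1$ for all $n$. Transforming back and using \eqref{eq:chart} and \eqref{eq:sup} once more, we find
\[
\sup_{r\le1}\|(\nabla\xi,\omega)\|_{y,r}+\int_0^1\bigl(\osc_{y,r}(\nabla\xi,\omega)+\kappa_y(r)\|\nabla\xi\|_{y,r}\bigr)\frac{dr}r\lesssim1.
\]

Now let $y\in\Omega$, and let $\bar y$ be a nearest boundary point. For $r\ge|y-\bar y|$ we have $B_r(y)\subset B_{2r}(\bar y)$, so these radii are controlled by the estimate at $\bar y$ and the $L^2$-bound. Smaller radii are controlled by the interior version of Proposition~\ref{prop:point}. The resulting bound for all quadratic means gives the $L^\infty$-bound.
\end{proof}

We pass to the traction problem by a first-order version of Airy's stress function. Fix $\chi\in C_c^\infty(\Omega)$ with $\int\chi=1$. For matrix fields $G,E\in L^2$, let $(\xi,\omega)\in H_0^1\times L^2$ be the solution of \eqref{eq:St} with $\int\omega=0$ and
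\[
\gamma=\tr(GJ)-\chi\int_\Omega\tr(GJ),\qquad H=\gamma I-2\sym(GJ)-2EJ.
\]
Define $\cT(G,E)=(Z,S)$ by
\begin{equation}\label{eq:T}
S=-\nabla\xi\,J-G,\qquad Z=\tfrac12(\dev S-E)+\tfrac14\omega J.
\end{equation}
The operator $\cT$ is bounded on $L^2\times L^2$. If $\Omega$ is admissible, it is also bounded from $\cD_0\times\cD$ to $\cD\times\cD_0$, by Theorem~\ref{thm:dir}. The next lemma does not use admissibility.

\begin{lem}\label{lem:dual}
Let $(v,S)$ solve \eqref{eq:stat} with $f\in L^2$. Let $W$ be the mean of the skew part of $\nabla v$, and put
\[
G=S(A-I)-\cB f,\qquad E=2\sym\bigl(\nabla v(A-I)^\top\bigr).
\]
Then $(\nabla v-W,S)=\cT(G,E)$.
\end{lem}

\begin{proof}
Constant test functions show that $f$ has mean zero, so $\cB f$ is defined. The first equation in \eqref{eq:stat} says that the extension of $S+G$ by zero is divergence free in $\R^2$. Hence $(S+G)J=\nabla\xi$ in $\R^2$. Since $\R^2\setminus\overline\Omega$ is connected, we may take $\xi\in H_0^1(\Omega)^2$. As $S$ is symmetric, $\dv\xi=\tr(GJ)$. This function has mean zero and therefore equals $\gamma$.

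The second equation in \eqref{eq:stat} reads $\dev S=2\bD v+E$. Thus
\[
2\nabla v=\dev S-E+(\curl v)J,\qquad\curl v=\partial_1v_2-\partial_2v_1.
\]
We multiply by $J$ from the right and use $(\dev S)J=\sym(SJ)=\bD\xi-\sym(GJ)$ and $\dv(\nabla v\,J)=0$. This gives
\[
\dv\bigl(\bD\xi-\sym(GJ)-EJ\bigr)=\nabla\curl v.
\]
Since $2\dv\bD\xi=\Delta\xi+\nabla\gamma$, this is \eqref{eq:St} with the stated $H$, where $\omega$ is $2\curl v$ minus its mean.
\end{proof}

\begin{cor}\label{cor:traction}
Let $\Omega$ be admissible, and let $F$ be a gradient with $\|F-I\|_\cD$ sufficiently small. Then every solution of \eqref{eq:stat} with $f\in L^q$, $q>2$, satisfies
\[
\|\nabla v\|_\cD+\|S\|_{\cD_0}\lesssim\|f\|_q+|W|.
\]
More precisely, $(\nabla v,S)$ is the image of $(f,W)$ under a bounded linear operator which depends Lipschitz continuously on $F\in\cD$.
\end{cor}

\begin{proof}
Put $\mathcal P_F(Z,S)=\bigl(S(A-I),2\sym(Z(A-I)^\top)\bigr)$. By Lemma~\ref{lem:dual}, $U=(\nabla v,S)$ satisfies
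\[
U=\cT\mathcal P_FU+\cT(-\cB f,0)+(W,0).
\]
The last two terms lie in $\cD\times\cD_0$, because $\cB f\in W_0^{1,q}\subset\cD_0$. By \eqref{eq:alg}, the operator $\cT\mathcal P_F$ has norm $O(\|F-I\|_\cD)$ both on $L^2\times L^2$ and on $\cD\times\cD_0$. So $U$ is given by a Neumann series, which converges in the smaller space as well. Finally, $\mathcal P_F$ is affine in $F$.
\end{proof}

For $F=I$, this shows that the velocity gradient and the pressure of the traction problem are bounded in every bounded convex planar domain.

It remains to control the time derivative. Let $L\ge0$ be the self-adjoint operator in $\cH$ associated with the closed form $a_I$ on $V$.

\begin{lem}\label{lem:evol}
Let $u_0\in V\cap H^s$, $f_1\in H^\eps(0,1;L^2)$ and $f_2\in H^\sigma(0,1;V^*)$ with $f_2(0)=0$. Then the weak solution of
\[
(\partial_tw,\varphi)+a_I(w,\varphi)=(f_1,\varphi)+\langle f_2,\varphi\rangle\quad\text{for all }\varphi\in V,\qquad w(0)=u_0,
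\]
satisfies $\|w\|_\bV\lesssim\|u_0\|_{H^s}+\|f_1\|_{H^\eps(L^2)}+\|f_2\|_{H^\sigma(V^*)}$.
\end{lem}

\begin{proof}
Multiplying by $e^{-t}$, we replace $L$ by $\Lambda=1+L$. Let first $u_0=0$. The data can be extended to $\R$ in the same spaces so that they vanish for $t<0$. The assertion then follows from the Fourier transform in time, the spectral theorem and the inequality
\[
\frac{\tau^{1+\eps}+\tau^\sigma\lambda^{1/2}}{\tau+\lambda}\lesssim\min\bigl(\tau^\eps,\tau^\sigma\lambda^{-1/2}\bigr),\qquad\tau,\lambda\ge1.
\]
For the initial value, the spectral theorem gives $\|e^{-t\Lambda}u_0\|_\bV\lesssim\|\Lambda^\sigma u_0\|_2$. Since $2\eps<1/2$, the gradient maps $H^{1-2\eps}(\Omega)$ into $(H^{2\eps}(\Omega))^*$. For $\varphi\in V$ we therefore have
\[
|a_I(u_0,\varphi)+(u_0,\varphi)|\lesssim\|u_0\|_{H^s}\|\varphi\|_{H^{1-2\eps}}\lesssim\|u_0\|_{H^s}\|\Lambda^{1/2-\eps}\varphi\|_2,
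\]
where the last step interpolates the inclusions $\cH\subset L^2$ and $V\subset H^1$. This means that $\|\Lambda^\sigma u_0\|_2\lesssim\|u_0\|_{H^s}$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

In the first three subsections, $\Omega$ is admissible.

\subsection{Reformulation as a fixed point problem}

We keep the time interval $(0,1)$ fixed, so that all constants are independent of $T$. For $\bar v\in\bE$ and $T\le1$, put
\begin{equation}\label{eq:Fbar}
F_{\bar v}(t)=I+\int_0^{\min(t,T)}\nabla\bar v\,dt'.
\end{equation}
Let $\Theta(\bar v)$ be the velocity which solves the linear problem \eqref{eq:lagr} with $F=F_{\bar v}$. A fixed point of $\Theta$ solves \eqref{eq:lagr}, \eqref{eq:F} on $(0,T)$. We measure the coefficients in the norm
\[
\|F\|_\bG=\|F\|_{H^\sigma(0,1;\cD)}+\|\partial_tF\|_{H^\eps(0,1;L^4)},
\]
which controls $\sup_t\|F(t)\|_\cD$.

\subsection{Estimates of the nonlinear terms}

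We use the following product rule. A bounded bilinear map $Y_1\times Y_2\to Y_3$ of Banach spaces induces a bounded map
\begin{equation}\label{eq:prod}
H^\sigma(Y_1)\times H^\tau(Y_2)\to H^\tau(Y_3),\qquad\tau\in\{\eps,\sigma\}.
\end{equation}
This follows from H\"older's inequality and the embeddings $H^\sigma\hookrightarrow C^\eps$ and $H^\eps\hookrightarrow L^{2/(1-2\eps)}$ in time.

\begin{prop}\label{prop:var}
There are $\eta_0,C_0>0$ with the following property. Let $u_0\in V\cap H^s$, and let $F(t)$ be gradients with $F(0)=I$ and $\|F-I\|_\bG\le\eta_0$. Then \eqref{eq:lagr} has a unique solution $(v,S)\in\bE\times L^2(0,1;\cD_0)$, and its norm is at most $C_0\|u_0\|_{H^s}$. The solutions for two such coefficients $F_1,F_2$ differ by at most $C_0\|u_0\|_{H^s}\|F_1-F_2\|_\bG$ in this space.
\end{prop}

\begin{proof}
Put $\eta=\|F-I\|_\bG$. We have
\[
\partial_t(\cR\dv_{F-I}v)=\cR\dv\bigl((A-I)^\top\partial_tv+(\partial_tA)^\top v\bigr).
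\]
By \eqref{eq:prod} and $H^1(\Omega)\hookrightarrow L^4(\Omega)$, the operator $N_F-\mathrm{id}$ therefore has norm $O(\eta)$ on $\bV$. It is also $O(\eta)$ in the Banach algebras $H^\sigma(0,1;\mathcal L(L^2))$ and $H^\sigma(0,1;\mathcal L(H^1))$. By the Neumann series, the same holds for $M_F-\mathrm{id}$, and $M_F$ depends Lipschitz continuously on $F$ in all three norms.

Write $v=M_Fw$. By Lemma~\ref{lem:M}, problem \eqref{eq:lagr} is equivalent to $w(t)\in V$, $w(0)=u_0$ and
\begin{equation}\label{eq:w}
(\partial_t(M_Fw),M_F\varphi)+a_F(M_Fw,M_F\varphi)=0\qquad\text{for all }\varphi\in V.
\end{equation}
This is the problem of Lemma~\ref{lem:evol} with
\[
f_1=\partial_tw-M_F^*\partial_t(M_Fw),\qquad\langle f_2,\varphi\rangle=a_I(w,\varphi)-a_F(M_Fw,M_F\varphi),
\]
where $M_F^*$ is the adjoint in $L^2$. Since $F(0)=I$, we have $f_2(0)=0$. By \eqref{eq:prod},
\[
\|f_1\|_{H^\eps(L^2)}+\|f_2\|_{H^\sigma(V^*)}\lesssim\eta\|w\|_\bV,
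\]
and the linear map $w\mapsto(f_1,f_2)$ depends Lipschitz continuously on $F$. For small $\eta_0$, another Neumann series gives a unique solution $w\in\bV$. Both asserted estimates thus hold for $v$ in the norm of $\bV$.

By \eqref{eq:emb}, they then hold for $\partial_tv$ in $L^2(0,1;L^q)$. We apply Corollary~\ref{cor:traction} with $f=\partial_tv(t)$ for almost every $t$ and take the $L^2$-norm in time. This gives the estimates for $\nabla v$ in $L^2(0,1;\cD)$ and for $S$ in $L^2(0,1;\cD_0)$.
\end{proof}

\begin{lem}\label{lem:small}
We have $\|F_{\bar v}-I\|_\bG\lesssim T^{1/4-\eps}\|\bar v\|_\bE$.
\end{lem}

\begin{proof}
Let $\|\bar v\|_\bE=1$, $Z=\nabla\bar v$ and $Y=\partial_tF_{\bar v}=\mathbf 1_{(0,T)}Z$. Write $\Delta_h$ for the difference in time with step $h$. The norm of $Y$ is at most $1$ in $L^2(\cD)$ and at most $T^{1/2}$ in $L^1(\cD)$. Hence $\|F_{\bar v}(t)-I\|_\cD\le T^{1/2}$, and Young's convolution inequality gives
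\[
\|\Delta_hF_{\bar v}\|_{L^2(\cD)}\le h^{1/2}\min(h,T)^{1/2}.
\]
It follows that $\|F_{\bar v}-I\|_{H^\sigma(\cD)}\lesssim T^{1/2-\eps}$.

Next, $Z$ is bounded in $H^\sigma(L^2)\cap L^2(L^\infty)$. From $\|g\|_4^2\le\|g\|_2\|g\|_\infty$ we get $\|Z\|_{L^4(L^4)}\lesssim1$ and $\|\Delta_hZ\|_{L^2(L^4)}\lesssim h^{1/4}$. By the first bound, the $L^2(L^4)$-norm of $Z$ over any interval of length $h$ is $O(h^{1/4})$. Therefore $\|Y\|_{L^2(L^4)}\lesssim T^{1/4}$ and $\|\Delta_hY\|_{L^2(L^4)}\lesssim\min(h,T)^{1/4}$. Since $\eps<1/4$, this gives $\|Y\|_{H^\eps(L^4)}\lesssim T^{1/4-\eps}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:lagr}, \ref{thm:main} and \ref{thm:global}}

\begin{proof}[Proof of Theorem~\ref{thm:lagr}]
Consider the closed ball of radius $C_0R$ in $\bE$. If $T^{1/4-\eps}R$ is small, then Lemma~\ref{lem:small} and Proposition~\ref{prop:var} show that $\Theta$ maps this ball into itself. Since $F_{\bar v}-I$ is linear in $\bar v$, they also give
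\[
\|\Theta(\bar v_1)-\Theta(\bar v_2)\|_\bE\le CRT^{1/4-\eps}\|\bar v_1-\bar v_2\|_\bE\le\tfrac12\|\bar v_1-\bar v_2\|_\bE.
\]
So $\Theta$ has a unique fixed point in the ball, and the bound for $F-I$ holds if $T$ is small. For fixed $F$, the solution of \eqref{eq:lagr} is a bounded linear function of $u_0$. Together with Proposition~\ref{prop:var} and the contraction estimate, this gives the Lipschitz dependence on $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta$ small in Theorem~\ref{thm:lagr}. As explained in Section~\ref{sec:lagr}, we obtain a Lipschitz solution. It satisfies $\nabla u\circ X=\nabla vA^\top$ and $P\circ X=-\frac12\tr S$, which proves (a) except for uniqueness.

\emph{Uniqueness.} Let $(\tilde v,\tilde S,\tilde F)$ belong to any Lipschitz solution with the same data. Suppose that $\tilde v=v$ on $[0,t_0]$ for some $t_0\in[0,T)$. We work on $(t_0,t_0+\tau)$, and $o(1)$ refers to $\tau\to0$. For small $\tau$ we have $\|\tilde F-I\|_\infty\le2\eta$. We may assume that $\eta$ was chosen so that Lemma~\ref{lem:M} applies to $\tilde F$ with $1/p'=1/2+1/q$. Put
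\[
d=\tilde v-v,\qquad B=\tilde F-F,\qquad z=M_{\tilde F}\cR\dv_Bv,\qquad g=d+z,\qquad Y=\|\nabla d\|_{L^2(L^2)}.
\]
Then $\dv_{\tilde F}d=-\dv_Bv$, so $\dv_{\tilde F}g=0$. Also $g\in W^{1,1}(L^2)$ and $g(t_0)=0$.

We have $\|B(t)\|_2\le\sqrt\tau\,Y$, and $k=\|v\|_{W^{1,\infty}}+\|S\|_\infty$ is square integrable in time. Hence $\|z\|_{L^2(H^1)}=o(1)Y$. Differentiating $N_{\tilde F}z=\cR\dv_Bv$ gives
\[
\partial_tz=M_{\tilde F}\cR\dv\bigl((\cof\nabla d)^\top v-(\cof\nabla\tilde v)^\top z+(\cof B)^\top\partial_tv\bigr).
\]
The first two terms are $o(1)Y$ in $L^1(L^2)$. By \eqref{eq:emb}, the third is $o(1)Y$ in $L^2(L^{p'})\hookrightarrow L^2((H^1)^*)$.

We test the equations for both solutions with $g$ and subtract. The trace of $\tilde S-S$ drops out because $\dv_{\tilde F}g=0$, and we get
\[
\frac12\frac d{dt}\|g\|_2^2+a_{\tilde F}(g,g)\le(\partial_tz,g)+C\|\nabla g\|_2\bigl(\|\nabla z\|_2+k\|B\|_2\bigr).
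\]
With Lemma~\ref{lem:M}(b), this yields $\|g\|_{L^\infty(L^2)}+\|g\|_{L^2(H^1)}=o(1)Y$. So $Y\le o(1)Y$, and $Y=0$ for small $\tau$. Then $z=g=0$ and $\tilde v=v$ on $[0,t_0+\tau]$. Hence $\tilde v=v$ on $[0,T]$, and $\tilde S=S$ by Lemma~\ref{lem:M}(c).

\emph{Rigidity.} Let $y\in\overline\Omega$. Since $F(t)\in\cD$, we have $\|F(t)-F(t,y)\|_{y,r}\to0$ and $\det F(t,y)=1$. As $F(t)$ is bounded, the means of $|F(t)-F(t,y)|^4$ tend to zero as well. By Morrey's inequality, $X(t)$ is differentiable at $y$ with derivative $F(t,y)$. Thus $F(t,y)$ maps the tangent cone of $\Omega$ at $y$ onto that of $\Omega(t)$ at $X(t,y)$. In particular, half-planes go to half-planes.

Dominated convergence gives $F(t,y)=I+\int_0^t\nabla v(t',y)\,dt'$. If $y$ is a corner, then $S(t,y)=0$ for almost every $t$, because $S(t)\in\cD_0$. Evaluating the second equation of \eqref{eq:stat} at $y$, we find
\[
\partial_t(F^\top F)(t,y)=\bigl(F^\top(\dev S)F\bigr)(t,y)=0.
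\]
So $F(t,y)$ is a rotation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We add a term which damps the rigid motions, and then show that it vanishes. Put $\rho_1=e_1$, $\rho_2=e_2$ and $\rho_3=JX$. In \eqref{eq:lagr}, replace the force $\partial_tv$ by
\[
f=\partial_tv+\sum_{i=1}^3(v,\rho_i)\rho_i.
\]
This adds $\sum_i(v,\rho_i)(\varphi,\rho_i)$ to the form $a_F$. By Korn's inequality, the modified form at $X=\mathrm{id}$ is coercive on $V$. Its operator $L^\sharp$ thus satisfies $L^\sharp\ge2\mu$ for some $\mu>0$.

Replace $(0,1)$ by $(0,\infty)$, and give $v$, $w$, $S$, $f_1$ and $f_2$ the weight $e^{\mu t}$ in all norms. Lemma~\ref{lem:evol} holds in these spaces, with $\Lambda=L^\sharp-\mu$ in its proof. For $\bar v$ in the weighted space $\bE$, put $X=\mathrm{id}+\int_0^t\bar v$ and $F=\nabla X$, without a cut-off in time. Then $F-I$ is the sum of a time-independent element of $\cD$ and an element of $H^\sigma(0,\infty;\cD)$. The same holds for $X-\mathrm{id}$ with values in $W^{1,\infty}$. Moreover, $\partial_tF\in H^\eps(0,\infty;L^4)$ by the proof of Lemma~\ref{lem:small}. All these norms are $O(\|\bar v\|_\bE)$.

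Time-independent factors and the weight do not affect \eqref{eq:prod}. The new contribution to $f_2$ is of size $O(\|\bar v\|_\bE\|w\|_\bV)$, is Lipschitz continuous in $\bar v$, and vanishes at $t=0$. The new force lies in the weighted space $L^2(L^q)$. The proof of Proposition~\ref{prop:var} therefore gives, for small $\bar v$, $\bar v_1$, $\bar v_2$,
\[
\|\Theta(\bar v)\|_\bE\le C\|u_0\|_{H^s},\qquad\|\Theta(\bar v_1)-\Theta(\bar v_2)\|_\bE\le C\|u_0\|_{H^s}\|\bar v_1-\bar v_2\|_\bE.
\]
For small $u_0$, we obtain a global solution of the modified problem.

Let $m_i=(v,\rho_i)$. We have $SA:\nabla\rho_3=(\det F)\,S:J=0$ and $(v,\partial_t\rho_3)=(v,Jv)=0$. Testing with $\rho_i$ thus gives $m_i'=-\sum_j(\rho_i,\rho_j)m_j$. By assumption $m_i(0)=0$, so all $m_i$ vanish and $v$ solves the original problem. The quantity $\|F(t)-I\|_\cD$ is small for all $t$, and $e^{\mu t}v\in L^2(0,\infty;W^{1,\infty})$. This gives the convergence of $X(t)$. The proofs of uniqueness and rigidity apply on every finite interval.
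\end{proof}

\subsection{Proof of Theorem \ref{thm:ill}}

Let $\Omega$ coincide near $0$ with the sector $\Sigma=\{|\theta|<\beta/2\}$. The function $\lambda\mapsto\sin(\lambda\beta)+\lambda\sin\beta$ is positive at $1/2$ and negative at $\pi/\beta$. So it has a zero $\lambda_0\in(1/2,1)$. The equation $\sin^2(\lambda\beta)=\lambda^2\sin^2\beta$ has finitely many roots with $0<\operatorname{Re}\lambda<1$. We choose $b\in(\lambda_0,1)$ which is not the real part of a root, and we write $[g]=\||x|^{-b}g\|_2$. By H\"older's inequality, $[g]\lesssim\|g\|_p$ on $\Omega$ for a fixed $p>2/(1-b)$.

We use two classical results on the sector.
\begin{enumerate}
\item[(K)] Let $(\xi,\omega)\in H_0^1(\Sigma)^2\times L^2(\Sigma)$ have bounded support and satisfy $[\nabla\xi]+[\omega]<\infty$. If $-\Delta\xi+\nabla\omega=\dv H+g$ and $\dv\xi=\gamma$, then $[\nabla\xi]+[\omega]\lesssim[H]+[|x|g]+[\gamma]$. This is Kondrat'ev's estimate \cite{Kon67} for the Stokes system, see \cite{Dau89} and \cite[Section~5.1]{KMR01}.
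\item[(W)] There is a nonzero pair $(u_*,P_*)$, smooth on $\overline\Sigma\setminus\{0\}$ and homogeneous of degrees $\lambda_0$ and $\lambda_0-1$, with $\dv\bT(u_*,P_*)=0$, $\dv u_*=0$ and zero traction on the sides of $\Sigma$. Its Airy function is the combination of $|x|^{1+\lambda_0}\cos((1\pm\lambda_0)\theta)$ which is clamped on the sides, see Williams \cite{Wil52}.
\end{enumerate}

\emph{Step 1: An a priori estimate.} There is $\eta>0$ such that every solution of \eqref{eq:stat} with $\|F-I\|_\infty\le\eta$, $f\in L^2$ and $[\nabla v]+[S]<\infty$ satisfies
\begin{equation}\label{eq:apriori}
[\nabla v]+[S]\lesssim\|f\|_2+\|\nabla v\|_2.
\end{equation}
Indeed, let $G,E,\xi,\omega$ be as in Lemma~\ref{lem:dual}. Since $\cB f\in H^1\subset L^p$, we have
\[
[G]+[E]\lesssim\eta([\nabla v]+[S])+\|f\|_2.
\]
By \eqref{eq:T}, $[\nabla\xi]+[\omega]$ is finite. We multiply $(\xi,\omega)$ by a cut-off function which equals one near $0$ and apply (K). Away from $0$ we use the $L^2$-estimate. This gives $[\nabla\xi]+[\omega]\lesssim[G]+[E]$. Then \eqref{eq:T} yields $[\nabla v]+[S]\lesssim[G]+[E]+|W|$, and \eqref{eq:apriori} follows for small $\eta$. We also take $\eta$ so small that Lemma~\ref{lem:M} applies.

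\emph{Step 2: The exceptional subspace.} For $v\in\dom L$, let $S_v$ be the stress given by Lemma~\ref{lem:M}(c) with $F=I$ and $f=-Lv$. By \eqref{eq:apriori},
\[
\mathcal Y=\{v\in\dom L:[\nabla v]+[S_v]<\infty\}
\]
is closed for the graph norm. We claim that $\mathcal Y\ne\dom L$.

Multiply $P_*$ and the stream function of $u_*$ by a radial cut-off function supported near $0$. This creates a smooth traction, supported in two segments of $\partial\Sigma\setminus\{0\}$. Near each segment, choose coordinates in which it lies on $\{x_2=0\}$. The tangential traction is removed by adding a localized term $x_2^2g_1(x_1)$ to the stream function. The normal traction is removed by adding a localized term $g_2(x_1)$ to the pressure. We obtain a field in $V$ which equals $u_*$ near $0$ and solves the traction problem with a bounded force. It belongs to $\dom L$, but not to $\mathcal Y$, because $b>\lambda_0$.

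Consequently, $\cH_*=(1+L)\mathcal Y$ is a proper closed subspace of $\cH$.

\emph{Step 3: The limit of small data.} Let $u_0\in V$. Suppose that for a sequence $\delta_j\to0$ there are Lipschitz solutions $(v_j,S_j,F_j)$ on $(0,T)$ with data $\delta_ju_0$ and $\|\nabla v_j\|_{L^2(L^\infty)}\le R$. We have to show that $u_0\in\cH_*$. After reducing $T$, we have $\|F_j-I\|_\infty\le\sqrt TR\le\eta$.

The function $w_j=N_{F_j}v_j\in H^1(0,T;\cH)\cap L^2(0,T;V)$ solves \eqref{eq:w} with $F=F_j$. We regard this as a linear equation. Testing with $w$ gives
\[
\frac12\frac d{dt}\|M_Fw\|_2^2+a_F(M_Fw,M_Fw)=0,
\]
so its solutions in this class are unique. The time derivatives of $M_F$ and $a_F$ are bounded by a multiple of $k=\|\nabla v_j\|_\infty$. Testing the Galerkin approximations with their time derivatives, we get
\[
\|M_F\partial_tw\|_2^2+\frac d{dt}a_F(M_Fw,M_Fw)\lesssim(1+k^2)\|w\|_{H^1}^2.
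\]
Gronwall's inequality and Lemma~\ref{lem:M} now show that $v_j/\delta_j$ is bounded in $H^1(L^2)\cap L^\infty(H^1)$ and that $S_j/\delta_j$ is bounded in $L^2(L^2)$.

For almost every $t$ we have $\nabla v_j(t)\in L^\infty$, and hence $S_j(t)\in L^p$ by Lemma~\ref{lem:M}(c). So \eqref{eq:apriori} applies and gives
\[
\int_0^T[\nabla v_j]^2+[S_j]^2\,dt\le C\delta_j^2.
\]
Since $F_j\to I$ in $L^\infty(L^2)$, a weak limit $(v,S)$ of a subsequence of $(v_j,S_j)/\delta_j$ solves \eqref{eq:lagr} with $F=I$. Thus $v(t)=e^{-tL}u_0$ and $S(t)=S_{v(t)}$. By lower semicontinuity, $v(t)\in\mathcal Y$ for almost every $t\in(0,T)$.

The function $v$ is analytic on $(0,\infty)$ with values in $\dom L$, and $\mathcal Y$ is a closed subspace. Hence $v(t)\in\mathcal Y$ for all $t>0$. It follows that
\[
(1+L)^{-1}u_0=\lim_{\tau\to0}\int_\tau^\infty e^{-t}v(t)\,dt\in\mathcal Y,
\]
where the limit is taken in $\dom L$. So $u_0\in\cH_*$. \qed

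\section{Concluding remarks}\label{sec:rem}

The time of existence in Theorem~\ref{thm:main} depends on the initial domain, and we do not claim that $\Omega(t)$ is again admissible in the sense of Definition~\ref{def:adm}. It is the image of $\Omega$ under a bi-Lipschitz map whose gradient lies in $\cD$. A continuation criterion for large solutions would require Corollary~\ref{cor:traction} without the smallness of $F-I$.

Theorem~\ref{thm:ill} concerns solutions with Lipschitz velocity. It does not exclude weaker solutions in which a re-entrant corner changes its shape instantly. Outward cusps are not covered either, since Korn's inequality fails there.

Finally, the stress function in Lemma~\ref{lem:dual} is specific to two dimensions. In a three-dimensional wedge, a constant uniaxial stress along the edge is traction free, so the stress need not decay towards an edge. We do not know whether Theorem~\ref{thm:main}(a) holds for all bounded convex domains in $\R^3$.

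\begin{thebibliography}{99}

\bibitem{Agr20} S.~Agrawal, \emph{Rigidity of singularities of 2D gravity water waves}, J. Differential Equations \textbf{268} (2020), 1220--1249.

\bibitem{APW23} S.~Agrawal, N.~Patel, S.~Wu, \emph{Rigidity of acute angled corners for one phase Muskat interfaces}, Adv. Math. \textbf{412} (2023), 108801.

\bibitem{Bea81} J.~T.~Beale, \emph{The initial value problem for the Navier--Stokes equations with a free surface}, Comm. Pure Appl. Math. \textbf{34} (1981), 359--392.

\bibitem{Bra24} F.~Brandt, \emph{Well-posedness of Hibler's parabolic-hyperbolic sea ice model}, arXiv preprint, 2024.

\bibitem{CD19} J.~Choi, H.~Dong, \emph{Gradient estimates for Stokes systems in domains}, arXiv:1805.02506.

\bibitem{CEG} D.~C\'ordoba, A.~Enciso, N.~Grubic, \emph{Local wellposedness for the free boundary incompressible Euler equations with interfaces that exhibit cusps and corners of nonconstant angle}, arXiv:2107.09751.

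\bibitem{DHMT} R.~Danchin, M.~Hieber, P.~B.~Mucha, P.~Tolksdorf, \emph{Free boundary problems by Da Prato--Grisvard theory}, arXiv:2011.07918.

\bibitem{Dau89} M.~Dauge, \emph{Stationary Stokes and Navier--Stokes systems on two- or three-dimensional domains with corners. Part I: Linearized equations}, SIAM J. Math. Anal. \textbf{20} (1989), 74--97.

\bibitem{Gal11} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GKLMS} M.~V.~Gnann, H.~Kn\"upfer, K.~M.~Lam, N.~Masmoudi, J.~Sauer, \emph{Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip}, arXiv:2611.22008.

\bibitem{GT18} Y.~Guo, I.~Tice, \emph{Stability of contact lines in fluids: 2D Stokes flow}, Arch. Ration. Mech. Anal. \textbf{227} (2018), 767--854.

\bibitem{Kon67} V.~A.~Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

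\bibitem{KM01} V.~Kozlov, V.~Maz'ya, \emph{Boundary behavior of solutions to linear and nonlinear elliptic equations in plane convex domains}, Math. Res. Lett. \textbf{8} (2001), 189--193.

\bibitem{KM05} V.~Kozlov, V.~Maz'ya, \emph{Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary}, Ann. Mat. Pura Appl. \textbf{184} (2005), 185--213.

\bibitem{KMR01} V.~Kozlov, V.~Maz'ya, J.~Rossmann, \emph{Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations}, Amer. Math. Soc., 2001.

\bibitem{MM08} S.~Mayboroda, V.~Maz'ya, \emph{Boundedness of the Hessian of a biharmonic function in a convex domain}, Comm. Partial Differential Equations \textbf{33} (2008), 1439--1454.

\bibitem{MS10} V.~Maz'ya, T.~Shaposhnikova, \emph{Recent progress in elliptic equations and systems of arbitrary order with rough coefficients in Lipschitz domains}, arXiv:1010.0480.

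\bibitem{MP26} Q.~Miao, F.~Peng, \emph{The $L^p$ Neumann problem for the Stokes system in nonsmooth domains}, arXiv:2607.15042.

\bibitem{OS24} T.~Ogawa, S.~Shimizu, \emph{Free boundary problems of the incompressible Navier--Stokes equations with non-flat initial surface in the critical Besov space}, Math. Ann. \textbf{390} (2024).

\bibitem{Ryc99} V.~S.~Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. \textbf{60} (1999), 237--257.

\bibitem{SS07} Y.~Shibata, S.~Shimizu, \emph{On a free boundary problem for the Navier--Stokes equations}, Differential Integral Equations \textbf{20} (2007), 241--276.

\bibitem{Sol77} V.~A.~Solonnikov, \emph{Solvability of a problem on the motion of a viscous incompressible fluid bounded by a free surface}, Math. USSR-Izv. \textbf{11} (1977), 1323--1358.

\bibitem{Sol88} V.~A.~Solonnikov, \emph{On the transient motion of an isolated volume of viscous incompressible fluid}, Math. USSR-Izv. \textbf{31} (1988), 381--405.

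\bibitem{Tol20} P.~Tolksdorf, \emph{The Stokes resolvent problem: optimal pressure estimates and remarks on resolvent estimates in convex domains}, arXiv:1911.06231.

\bibitem{Wan06} X.-J.~Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\bibitem{Wil52} M.~L.~Williams, \emph{Stress singularities resulting from various boundary conditions in angular corners of plates in extension}, J. Appl. Mech. \textbf{19} (1952), 526--528.

\bibitem{Wu19} S.~Wu, \emph{Wellposedness of the 2D full water wave equation in a regime that allows for non-$C^1$ interfaces}, Invent. Math. \textbf{217} (2019), 241--375.

\end{thebibliography}

\end{document}
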